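\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jz}{\langle z\rangle}

\begin{document}
\title{Propagating terraces and algebraic drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the level sets of invading solutions of $\partial_t u=\Delta u+f(u)$ in $\R^N$ when $f$ has several zeros. Such solutions spread through a terrace of stacked fronts. If the steady states are nondegenerate and the speeds are distinct, each front is known to follow its traveling wave up to a logarithmic drift. In general, the drift was only known to be $o(t)$. We determine it for every smooth reaction which vanishes to finite order at the intermediate states, hence for every analytic one. It is either at most logarithmic, or equivalent to an explicit multiple of $t^{1-1/n}$ for some integer $n\geq 2$, and the latter may happen even when the speeds are distinct. Under an additional condition, which always holds for distinct speeds, we locate all the fronts up to a bounded error.
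\end{abstract}

\section{Introduction}

This work deals with the equation
\begin{equation}\label{eq:main}
\partial_t u=\Delta u+f(u),\quad t>0,\ x\in\R^N,
\end{equation}
where $N\geq1$, $f\in C^\infty([0,1])$ and $f(0)=f(1)=0$. No sign is imposed on $f$, which we extend to a smooth compactly supported function on $\R$. The initial datum $u_0$ satisfies
\begin{equation}\label{eq:ini}
u_0\in C^0(\R^N;[0,1)),\quad u_0\mbox{ has compact support},
\end{equation}
and we assume that the solution is invading:
\begin{equation}\label{eq:inv}
u(t,\cdot)\to1\ \mbox{ locally uniformly as }t\to+\infty.
\end{equation}

The transition from $0$ to $1$ then takes place in finitely many steps. Each step is associated with a traveling wave, and the lower waves are at least as fast as the upper ones. This family of waves is called a propagating terrace, and the zeros of $f$ which they connect are its platforms \cite{FM,VVV,DGM}. An example is
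\begin{equation}\label{eq:example}
f_j(u)=u(1-u)(1-2u)^{2j},\quad j\geq1 .
\end{equation}
Here a Fisher--KPP wave with speed $c_1=2$ brings the solution from $0$ to $1/2$. A second wave, whose speed satisfies $c_2\leq\sqrt2$ because $f_j(u)\leq\frac12(u-\frac12)$ on $[\frac12,1]$, brings it from $1/2$ to $1$.

Our question is how far a level set is from the sphere of radius $ct$, where $c$ is the speed of the corresponding wave. For a single front this drift has been much studied. It equals $\frac{N-1}{c}\ln t+O(1)$ in the bistable case \cite{FM,Uchiyama} and $\frac{N+2}{c}\ln t+O(1)$ in the KPP case \cite{Bramson,Gartner,HNRR,Ducrot}. For monostable equations on the line, it is bounded if the front is pushed \cite{Rothe}. If the front is pulled, it is equivalent to $\frac3c\ln t$ or to $\frac1c\ln t$, depending on the decay of the wave \cite{Giletti}; see \cite{AHR} for sharper results for a class of reactions.

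Less is known for terraces. In dimension one, the drifts converge under generic assumptions, which include the linear stability of the platforms and distinct speeds \cite{FM,MP}. Under assumptions of the same kind, Du and Matano \cite{DM} obtained the drift $\frac{N-1}{c}\ln t+O(1)$ for each front in any dimension. Without them, the available results give a drift $o(t)$: see Ducrot, Giletti and Matano \cite{DGM} and Pol\'a\v{c}ik \cite{Polacik} when $N=1$, and \cite{Rossi,DM} in higher dimensions. Motion laws are also known for interacting fronts with exponential tails \cite{CP,Ei}, and for fronts of zero speed between degenerate wells of equal depth \cite{BS}. To our knowledge, the drift of a moving front which invades a degenerate intermediate platform has not been determined, even for~\eqref{eq:example}.

We will compute the drift of every front, assuming only that $f$ is not flat at an intermediate platform. For instance, the upper front of $f_2$ lags behind $c_2t$ by a multiple of $t^{2/3}$, although its distance to the lower front grows linearly in time.

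\section{Main results}

We first recall the minimal terrace of \cite[Theorem~1.10]{DGM}. That theorem requires an invading solution in dimension one, and by comparison the datum $\max_{x'}u_0(x_1,x')$ provides one. Numbering from the bottom, it gives zeros $0=p_0<\dots<p_K=1$ of $f$, speeds $c_1\geq\dots\geq c_K>0$, and profiles
\begin{equation}\label{eq:terrace}
U_k''+c_kU_k'+f(U_k)=0,\quad U_k'<0,\quad U_k(-\infty)=p_k,\quad U_k(+\infty)=p_{k-1}.
\end{equation}
Moreover $f>0$ in a left neighborhood of $p_k$ for $k\geq1$, and at each level $U_k$ is steeper than any other wave with the same limits. Our standing assumption, except in Section~\ref{sec:flat}, is that
\begin{equation}\label{eq:order}
\mbox{for $2\leq k\leq K$, the platform $p_{k-1}$ is a zero of $f$ of finite order $q_k\geq1$.}
\end{equation}
It holds whenever $f$ is analytic. Nothing is assumed at $0$ and $1$.

Let $\lambda_k$ be the largest root of $\lambda^2-c_k\lambda+f'(p_{k-1})=0$. For $k\geq2$, we let
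$$D_k(s):=p_{k-1}-U_{k-1}(-c_{k-1}s).$$
This is the amount by which the wave $U_{k-1}$ still falls short of $p_{k-1}$, a time $s$ after it has passed. The next lemma is proved by phase plane analysis in Appendix~\ref{app:tails}.

\begin{lem}\label{lem:tails}
We have $c_1^2\geq4f'(0)$. As $z\to+\infty$,
\begin{align}
U_k(z)-p_{k-1}&=A_ke^{-\lambda_kz}+O(e^{-2\lambda_kz})&&\mbox{if $k\geq2$ or $c_1^2>4f'(0)$,}\label{eq:pushed}\\
U_1(z)&=(Bz+A)e^{-c_1z/2}+O(e^{-3c_1z/4})&&\mbox{if $c_1^2=4f'(0)$,}\label{eq:pulled}
\end{align}
where $A_k>0$, and either $B>0$ or $B=0<A$. Both expansions can be differentiated twice.

As $z\to-\infty$, the ratios $U_k''/U_k'$ and $|U_k'|/(p_k-U_k)$ have the same finite nonnegative limit. For $k\geq2$ and large $s$,
\begin{equation}\label{eq:wakeODE}
D_k'=-R_k(D_k),\quad\mbox{where } R_k\in C^{q_k+1},\quad R_k(\eps)=\kappa_k\eps^{q_k}+O(\eps^{q_k+1}),\quad\kappa_k>0.
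\end{equation}
If $q_k\geq2$, then $\kappa_k=|f^{(q_k)}(p_{k-1})|/q_k!$. If $q_k=1$ and $c_k=c_{k-1}$, then $\kappa_k=c_k(\lambda_k-c_k)$.
\end{lem}

In particular, $D_k(s)\sim((q_k-1)\kappa_ks)^{-1/(q_k-1)}$ if $q_k\geq2$, and $e^{\kappa_ks}D_k(s)$ has a positive limit if $q_k=1$.

We set $\beta=0$ if $c_1^2>4f'(0)$. Otherwise we set $\beta=1$ if $B=0$, and $\beta=3$ if $B>0$. For $k\geq2$, let
$$b_k:=\frac{A_k\lambda_k(2\lambda_k-c_k)}{c_k^2\int_\R e^{c_kz}U_k'(z)^2dz}>0 .$$
Starting from $n_1=\min\{\beta,1\}$ and $e_1=\beta/c_1^2$, we define integers $n_k$ and constants $e_k$ as follows.
\begin{itemize}
\item If $c_k<c_{k-1}$, then $n_k:=q_k-1$. We put $e_k:=0$ if $n_k=0$, and otherwise
$$e_k:=b_k\Big[n_k\kappa_k\Big(\frac1{c_k}-\frac1{c_{k-1}}\Big)\Big]^{-1/n_k}.$$
\item If $c_k=c_{k-1}$, then $n_k:=\max\{q_k,n_{k-1}\}$. Let $e_k^*:=e_{k-1}$ if $n_{k-1}=n_k$, and $e_k^*:=0$ if not. We put $e_k:=e_k^*$ if $q_k<n_k$, and otherwise $e_k$ is the only root in $(e_k^*,+\infty)$ of
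$$q_k\kappa_k\,(e_k/b_k)^{q_k-1}(e_k-e_k^*)=1 .$$
\end{itemize}
Thus $e_k>0$ exactly when $n_k\geq1$. We denote the level sets by $E_\theta(t):=\{x\,|\ u(t,x)=\theta\}$.

\begin{theo}\label{th:main}
Assume \eqref{eq:main}--\eqref{eq:inv} and \eqref{eq:order}, and let $1\leq k\leq K$ and $\theta\in(p_{k-1},p_k)$. The following holds as $t\to+\infty$, uniformly for $x\in E_\theta(t)$.
\begin{itemize}
\item[$(i)$] If $n_k\leq1$, then
$$|x|=c_kt-\Big(\frac{N-1}{c_k}+c_ke_k\Big)\ln t+O(1).$$
\item[$(ii)$] If $n_k\geq2$, then
$$|x|=c_kt-\Big(\frac{n_k}{n_k-1}\,c_ke_k+o(1)\Big)(c_kt)^{1-1/n_k}.$$
\end{itemize}
\end{theo}

Hence an upper front obeys the formula of \cite{DM} if and only if it invades a nondegenerate platform and is strictly slower than the previous front. All integers occur. The example \eqref{eq:example} gives $n_2=2j-1$, and $f(u)=\sin^{2j}(2\pi u)$, whose two fronts have the same speed, gives $n_1=0$ and $n_2=2j$.

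We can also describe the lower order terms in $(ii)$. Let us call an index $k\geq2$ \textit{tight} if $q_k=1$ and $c_k=c_{k-1}$, and consider the condition
\begin{equation}\label{eq:H}
n_{k-1}\leq1\ \mbox{ for every tight index }k .
\end{equation}
It holds if the speeds are distinct, if $K\leq2$, if all the intermediate platforms are degenerate, or if none of them is.

\begin{theo}\label{th:sharp}
Assume in addition \eqref{eq:H}. There are polynomials $P_k(\eps)=b_k\eps+\dots$ of degree at most $\max\{q_k-1,1\}$, depending only on the terrace and computed by quadratures, with the following property. The system
\begin{equation}\label{eq:system}
T_1(r)=\frac r{c_1}+\frac{N-1+\beta}{c_1^2}\ln r,\qquad
T_k'(r)=\frac1{c_k}+\frac{N-1}{c_k^2\,r}+P_k\big(D_k(T_k-T_{k-1})\big)\quad(k\geq2)
\end{equation}
has solutions for large $r$ such that $T_k-T_{k-1}\to+\infty$. For any of them, and any $\theta\in(p_{k-1},p_k)$,
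$$t=T_k(|x|)+O(1)\quad\mbox{as $t\to+\infty$, uniformly for }x\in E_\theta(t).$$
\end{theo}

The mechanism is the following. The $k$-th front does not run into the state $p_{k-1}$, but into the wake of the previous front, where the solution is $p_{k-1}-\eps$ with $\eps\approx D_k(T_k-T_{k-1})$. This lowers its speed by about $c_k^2b_k\eps$. When the platform is degenerate, $\eps$ is not integrable in time.

We do not obtain a bounded error in $(ii)$ when \eqref{eq:H} fails. Two fronts are then so close that the rear one may push the other by an unbounded amount, which a triangular system such as \eqref{eq:system} would not capture. We also leave aside the convergence of the $O(1)$ terms.

Our proofs use sub and supersolutions. The technique of gluing a perturbed wave to an outer solution, at a logarithmic distance from the front, appears in \cite{Giletti} for a single pulled front. Compensating errors by a shift and an exponentially weighted term goes back to \cite{FM,Rothe}. The logarithmic coefficients of the lowest front are those found, or to be expected, from the works quoted in the Introduction. We treat that front too, because the other ones are built upon it.

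\paragraph{Plan of the paper.} Section~\ref{sec:flat} shows the effect of the wake in a simple situation, and proves that \eqref{eq:order} cannot be dropped. Section~\ref{sec:barriers} contains the sub and supersolutions, from which both theorems are deduced in Section~\ref{sec:end}. Two lemmas on ODEs are proved in the appendices.

\section{A short argument in the flat case}\label{sec:flat}

If $f$ vanished on an interval below a platform, the wake would stop short of it and the next front would lose a fixed amount of speed. Approximating this situation shows that the bound $o(t)$ of \cite{DGM,Polacik} is optimal among smooth reactions.

\begin{prop}
Let $N=1$ and $0<\varphi(t)=o(t)$. There exist a smooth $f$, whose terrace has platforms $0$, $1/2$, $1$ and speeds $c_1>c_2$, a solution satisfying \eqref{eq:ini}--\eqref{eq:inv}, and times $t_j\to+\infty$, such that
$$E_{3/4}(t_j)\subset\{|x|\leq c_2t_j-\varphi(t_j)\}.$$
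\end{prop}

\begin{proof}
We use the classical theory of monostable and ignition equations \cite{AW}. Let $F$ be smooth and vanish on $[0,\frac12]$, with $0<F(u)\leq\frac14(u-\frac12)$ on $(\frac12,1)$ and $F(1)=0>F'(1)$. Its minimal speed on $[\frac12,1]$ satisfies $c_2\leq1$. For every speed $c\geq c_2$, the unique decreasing trajectory leaving $1$ ends at $1/2$. Fix $u_0$ which is invading for $F$.

Take a positive sequence $\theta_j$ increasing to $1/2$, and smooth functions $F_j\geq0$ which are positive exactly on $(0,\theta_j)$, with $F_1'(0)=1$. We will set $f=F+\sum_j\delta_jF_j$, with $\delta_1=1$ and $\delta_j>0$. A wave of $f$ which reaches $0$ has speed at least $2$, so the terrace is as stated.

Suppose that $\delta_1,\dots,\delta_j$ are chosen, and let $u^j$ be the solution for the corresponding partial sum. On $[\theta_j,1]$ this sum equals $F$ and is of the ignition type. Its wave passes below $1/2$, so its speed, which is the spreading speed above $\theta_j$, is strictly less than $c_2$. Comparing with the datum $\max\{u_0,\theta_j\}$, we find $t_j\geq j$ such that $u^j(t_j,x)\leq5/8$ for $|x|\geq c_2t_j-\varphi(t_j)$. It remains to require the later coefficients to be so small that the series converges in $C^\infty$ and $|u-u^j|<1/8$ at time $t_j$.
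\end{proof}

\section{The finite order case: sub and supersolutions}\label{sec:barriers}

We write $\cN[v]:=\partial_tv-\Delta v-f(v)$, $r=|x|$, $\jz=1+|z|$ and $z_+=\max\{z,0\}$. When a single index $k$ is involved we omit it, and then $p$ stands for $p_{k-1}$. We also let
$$\omega(z):=e^{cz}U'(z)^2,\qquad\mbox{and, for $k\geq2$,}\quad\nu:=\lambda-c,\quad d:=\max\{q-1,1\}.$$
Then $\nu^2+c\nu+f'(p)=0$, with $\nu=0$ if $q\geq2$ and $\nu>0$ if $q=1$. By Lemma~\ref{lem:tails}, $\omega'/\omega$ has a positive limit at $-\infty$. The letter $m$ denotes various integers depending only on $f$.

\subsection{A wave invading a lower state}

We begin with an approximate wave for which the state ahead is $p-\eps e^{\nu z}$ instead of $p$.

\begin{lem}\label{lem:inner}
Let $k\geq2$. There are a polynomial $\sigma(\eps)=c-c^2b\eps+\dots$ of degree at most $d$, and smooth functions $\Phi_1,\dots,\Phi_d$, such that
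$$\Phi(z;\eps):=U+\sum_{j=1}^d\eps^j\Phi_j,\qquad\Psi(z;\eps):=\Phi-p+\eps e^{\nu z}$$
satisfy, for all $\eps\in[0,1]$,
\begin{equation}\label{eq:inner1}
|\Phi-U|\leq C\eps\jz^m|U'|\ \mbox{ if }z\leq0,\qquad|\partial_\eps\Psi|+|\partial_\eps\partial_z\Psi|\leq C\jz^me^{-cz_+}\ \mbox{ on }\R .
\end{equation}
Moreover, for all $v\in[0,1]$, the residual $\mathcal R:=\partial_{zz}\Psi+\sigma(\eps)\partial_z\Psi+f(p-v+\Psi)-f(p-v)$ satisfies
\begin{equation}\label{eq:inner2}
|\mathcal R|\leq C\jz^me^{-cz_+}\Big(e^{-\nu z_+}|v-\eps e^{\nu z}|+\eps^{d+1}+\mathbf 1_{q=1}\,\eps v\Big).
\end{equation}
\end{lem}

\begin{proof}
The operator $\mathcal L:=\partial_{zz}+c\partial_z+f'(U)$ satisfies $\mathcal L(U'G)=U'\omega^{-1}(\omega G')'$. Let $a:=c^2b$ and
$$\Phi_1:=U'G_1,\qquad G_1(0)=0,\quad G_1'(z)=\frac a{\omega(z)}\int_{-\infty}^z\omega,$$
so that $\mathcal L\Phi_1=aU'$. The function $G_1'$ is bounded on $\R_-$. By \eqref{eq:pushed} and the definition of $b$,
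$$G_1'=\frac{2\lambda-c}{A_k\lambda}\,e^{(2\lambda-c)z}+O(e^{\nu z})\quad\mbox{as }z\to+\infty .$$
Using \eqref{eq:pushed} again, we find that $\Psi_1:=\Phi_1+e^{\nu z}$ satisfies $|\Psi_1|+|\Psi_1'|\leq C\jz e^{-cz_+}$.

\medskip
\textit{The case $q=1$.} Here $\sigma=c-a\eps$ and $\Psi=U-p+\eps\Psi_1$, and \eqref{eq:inner1} is proved. We have $\mathcal L\Psi_1=aU'+(f'(U)-f'(p))e^{\nu z}$, hence
$$\partial_{zz}\Psi+\sigma\partial_z\Psi=-f(U)-\eps f'(U)\Psi_1+\eps(f'(U)-f'(p))e^{\nu z}-a\eps^2\Psi_1'.$$
By Taylor's formula,
$$f(p-v+\Psi)-f(p-v)=f(U)+\eps f'(U)\Psi_1-v(f'(U)-f'(p))+O\big(v^2(U-p)+\eps v|\Psi_1|+\eps^2\Psi_1^2\big).$$
We add these identities and use $U-p\leq Ce^{-\lambda z_+}$ and $v^2\leq|v-\eps e^{\nu z}|+\eps ve^{\nu z}$. This gives \eqref{eq:inner2}.

\medskip
\textit{The case $q\geq2$.} Here $\lambda=c$. Let $\mathcal B$ be the space of continuous functions $\psi$ such that $\psi/U'$ grows at most polynomially. Then $\Phi_1'\in\mathcal B$, while $\Phi_1$ is bounded on $\R_+$ and is $O(\jz|U'|)$ on $\R_-$. Write $\sigma=c+\sum_j\sigma_j\eps^j$ with $\sigma_1=-a$. For $2\leq j\leq d$, the coefficient of $\eps^j$ in $\Phi''+\sigma\Phi'+f(\Phi)$ vanishes if
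$$\mathcal L\Phi_j+\sigma_jU'=\psi_j:=-\sum_{i=1}^{j-1}\sigma_i\Phi_{j-i}'-\sum_{i=2}^j\frac{f^{(i)}(U)}{i!}\sum_{j_1+\dots+j_i=j}\Phi_{j_1}\cdots\Phi_{j_i}.$$
Assume that $\Phi_i,\Phi_i'\in\mathcal B$ for $2\leq i<j$. Since $f^{(i)}(p)=0$ for $i\leq d$, we have $f^{(i)}(U)=O(|U'|)$ on $\R_+$, so $\psi_j\in\mathcal B$. We take
$$\sigma_j:=\frac{\int_\R\omega\psi_j/U'}{\int_\R\omega},\qquad\Phi_j:=U'G_j,\qquad G_j(0)=0,\quad G_j'(z)=\frac1{\omega(z)}\int_{-\infty}^z\omega\Big(\frac{\psi_j}{U'}-\sigma_j\Big).$$
The last integrand has zero integral over $\R$, and $\omega'/\omega\to-c$ at $+\infty$. Therefore $G_j'$ grows at most polynomially at both ends, and $\Phi_j,\Phi_j'\in\mathcal B$. This proves \eqref{eq:inner1}.

For $v=\eps$, we have
$$\mathcal R=\Phi''+\sigma\Phi'+f(\Phi)-f(p-\eps)=\partial_{zz}\Psi+\sigma\partial_z\Psi+\Psi\int_0^1f'(p-\eps+\xi\Psi)\,d\xi .$$
By the first expression, the $\eps$-derivatives of $\mathcal R$ of order at most $d$ vanish at $\eps=0$. By the second one, its derivative of order $d+1$ is bounded by $C\jz^me^{-cz_+}$. Finally $|\partial_v\mathcal R|\leq C|\Psi|$, and \eqref{eq:inner2} follows.
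\end{proof}

We define $P_k$ as the Taylor polynomial of order $d_k$ of $1/\sigma_k(\eps)-1/c_k$ at $\eps=0$.

\subsection{The position of the fronts}

The behavior of \eqref{eq:system} is given by the following lemma, proved in Appendix~\ref{app:ode}. It holds for any polynomials with $P_k(0)=0<P_k'(0)$, provided that the $e_k$ are computed with $b_k=P_k'(0)$.

\begin{lem}\label{lem:ode}
System \eqref{eq:system} has solutions for large $r$ with $T_k-T_{k-1}\to+\infty$. For any of them, the function
$$H_k(r):=T_k'(r)-\frac1{c_k}-\frac{N-1}{c_k^2r}$$
is exponentially small if $n_k=0$, is equivalent to $e_kr^{-1/n_k}$ if $n_k\geq1$, and satisfies $H_k'=O(1/r)$. If $n_k\leq1$, then
\begin{equation}\label{eq:Tlog}
T_k(r)=\frac r{c_k}+\Big(\frac{N-1}{c_k^2}+e_k\Big)\ln r+O(1).
\end{equation}
\end{lem}

We build the supersolution and the subsolution at the same time. The upper signs always refer to the former. Let $\gamma_k:=1/\max\{n_k,1\}$, and fix $\alpha>0$ such that
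\begin{equation}\label{eq:alpha}
2\alpha<\min_k\gamma_k,\qquad\frac{6\alpha}{c_k}<\gamma_k\Big(\frac1{\nu_k}-\frac1{\lambda_k}\Big)\ \mbox{ for every tight }k .
\end{equation}
Fix also $\eta\in[0,\frac12)$, with $\eta>0$ if \eqref{eq:H} fails. Put $\eta_k:=\eta$ if $n_k\geq2$, and $\eta_k:=0$ otherwise. Let $(T_k^\pm)$ be a solution as in Lemma~\ref{lem:ode}, with $P_k$ replaced by $(1\mp\eta_k)P_k$. For a large constant $L$, we set
$$S_k(r):=T_k^\pm(r)\mp kL\pm r^{-\alpha},\qquad X_k:=S_k^{-1},\qquad z_k:=r-X_k(t),\qquad s_k:=t-S_k(r).$$
Thus $S_k$ is the arrival time of the $k$-th front of the barrier, and $X_k$ is its position. By Lemma~\ref{lem:ode},
\begin{equation}\label{eq:S}
S_k'=\frac1{c_k}+O(r^{-\gamma_k}),\qquad S_k''=O(1/r),
\end{equation}
and these derivatives do not depend on $L$. The rest of the section proves the following result.

\begin{prop}\label{prop:barrier}
For every small $\delta>0$, there exist $L$, $t_0$ and a bounded continuous function $u^\pm$ on $[t_0,+\infty)\times\R^N$, which is a generalized supersolution (resp.\ subsolution) of \eqref{eq:main}, such that:
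\begin{itemize}
\item[$(i)$] $\displaystyle\limsup_{t\to+\infty}\ \sup_{x\in\R^N}\Big|u^\pm(t,x)-\sum_{k=1}^K\big(U_k(z_k)-p_{k-1}\big)\Big|\leq\delta$;
\item[$(ii)$] $u^+\geq0$, and $u^+=1$ for $|x|\leq c_Kt/2$;
\item[$(iii)$] $\sup u^-(t_0,\cdot)<1$, and $u^-(t_0,x)\leq C_0e^{-|x|^2/C_0}$ for some $C_0>0$.
\end{itemize}
\end{prop}

Here a generalized supersolution is locally a minimum of smooth supersolutions, and a generalized subsolution is locally a maximum of smooth subsolutions.

Two more constants $s_*$ and $M$ will appear. The parameters are chosen in the order $s_*$, $M$, $\delta$, $L$, $t_0$. Constants denoted by $C$ do not depend on $\delta$ or $L$. The symbols $O$ and $o$ may depend on all the parameters, and all inequalities are understood for $t$ large enough.

For $k\geq2$, we define the delay behind the previous front, the resulting deficit, and the excess of speed:
$$\tau_k(t):=t-S_{k-1}(X_k(t)),\qquad\eps_k(t):=D_k(\tau_k(t)),\qquad\mu_k(t):=X_k'+\frac{N-1}{X_k}-\sigma_k(\eps_k).$$
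For the lowest front, $\eps_1:=0$ and $\mu_1:=X_1'+(N-1+\beta)/X_1-c_1$.

Let $k\geq2$. Since $\tau_k\pm L=(T_k^\pm-T_{k-1}^\pm)(X_k)$, Lemma~\ref{lem:ode} shows that $\eps_k$ is exponentially small if $n_k=0$, and that $t^{\gamma_k}\eps_k$ has a positive limit otherwise. Consequently,
\begin{equation}\label{eq:tau}
\tau_k\sim\frac{\gamma_k}{c_k\nu_k}\ln t\ \mbox{ if $k$ is tight, and $\tau_k$ exceeds a positive power of $t$ otherwise.}
\end{equation}

\begin{lem}\label{lem:speed}
Given $\delta>0$, if $L$ is large enough, there are functions $\rho_k(t)=\rho_k^0t^{-\pi_k}$, with $\rho_k^0>0$ and $\gamma_k\leq\pi_k\leq1+\alpha$, such that
\begin{equation}\label{eq:speed}
\frac{\rho_k}\delta\leq\pm\mu_k\leq\frac{4\rho_k}\delta,\qquad\mbox{and}\quad|\eps_k'|+\eps_k^{d_k+1}\leq\delta\rho_k\ \mbox{ if }k\geq2 .
\end{equation}
Moreover $\pi_1=1+\alpha$, $\eps_k=O(\rho_k)$ if $q_k=1$, and $\pi_k\leq\gamma_k+\alpha$ if $k+1$ is tight.
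\end{lem}

\begin{proof}
For $k=1$, the identity $X_1'=1/S_1'(X_1)$ gives $\pm\mu_1\sim\alpha c_1^2X_1^{-1-\alpha}$, which is enough. For $k\geq2$, let $\tilde\eps:=D(\tau\pm L)$ and
$$\Lambda(t):=\pm\big(P(\eps)-P(\tilde\eps)\big)+\eta_kP(\tilde\eps)+\alpha X^{-1-\alpha}.$$
By the definitions of $S$ and $P$,
$$\Big|\frac1{X'}-\frac1{\sigma(\eps)-(N-1)/X}\pm\Lambda\Big|\leq C\Big(\eps^{d+1}+\frac\eps t+\frac1{t^2}\Big).$$
The first term of $\Lambda$ is equivalent to $b\kappa L\eps^q$ if $q\geq2$, and to $b|1-e^{\mp\kappa L}|\eps$ if $q=1$. Thus $\Lambda\sim\Lambda^0t^{-\pi}$ for some $\Lambda^0>0$ and $\pi\in[\gamma,1+\alpha]$. We have $\pi=\gamma$ if $\eta_k>0$, and $\eps=O(\Lambda)$ if $q=1$. We claim that
$$\eps^{d+1}+\frac\eps t+\frac1{t^2}+|\eps'|\leq\frac CL\Lambda .$$
Indeed, $\eps'=-R(\eps)\tau'$ and $\tau'\to1-c_k/c_{k-1}$. If $q\geq2$, then $\tau\leq t$ yields $1/t\leq C\eps^{q-1}$, so the left-hand side is at most $C\eps^q$. If $q=1$, it is $o(\Lambda)$, because either $\eps$ is exponentially small or $\tau'\to0$.

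For large $L$ we obtain \eqref{eq:speed} with $\rho:=\frac12\delta c^2\Lambda^0t^{-\pi}$. Finally, if $k+1$ is tight, then either $n_k\leq1$ and $\gamma_k=1$, or \eqref{eq:H} fails and $\eta_k>0$. In both cases $\pi_k\leq\gamma_k+\alpha$.
\end{proof}

We can now introduce a corrector and a domain for each front:
$$g_k:=\rho_k(t)e^{-c_kz_k/2},\qquad\Omega_k:=\{t\geq t_0,\ g_k\leq\delta,\ s_{k-1}\geq s_*\},$$
where the last condition is omitted for $k=1$. In $\Omega_k$ we have $z_k\geq-O(\ln t)$, hence $r\geq c_kt/2$ and
\begin{equation}\label{eq:g}
\partial_tg_k-\Delta g_k=\big(c_k^2/4+o(1)\big)g_k .
\end{equation}
For $k\geq2$, we also have $r\leq2c_{k-1}t$ and $s_{k-1}\leq t$ in $\Omega_k$.

\subsection{The wake}

Let $k\geq2$. In this subsection we write $s=s_{k-1}$, $\hat S=S_{k-1}$ and $\hat\gamma=\gamma_{k-1}$, and all other symbols carry the index $k$. Let $\ell(s):=\ln s$ if $q\geq2$, and $\ell(s):=s$ if $q=1$. The wake of the previous front is modeled by
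\begin{equation}\label{eq:w}
w_k:=p-D(\phi)=U_{k-1}(-c_{k-1}\phi),\qquad\phi:=s\pm h,\qquad h:=r^{\alpha-\hat\gamma}\ell(s)+\frac{Ms}r .
\end{equation}
Since $h/s\to0$ uniformly in $\Omega_k$, we have $s/2\leq\phi\leq2s$.

\begin{lem}\label{lem:wake}
If $s_*$ and $M$ are large enough, then $\pm\cN[w_k]\geq0$ in $\Omega_k$. Moreover $v:=p-w_k$ satisfies
\begin{equation}\label{eq:match}
|v-\eps e^{\nu z}|\leq C\delta\rho\,e^{\nu z_++c|z|/4}\quad\mbox{in }\Omega_k .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:terrace} and $D''=-R'(D)D'$,
$$\frac{\cN[w_k]}{|D'(\phi)|}=\partial_t\phi-1-\Delta\phi+R'(D(\phi))\Big((\partial_r\phi)^2-\frac1{c_{k-1}^2}\Big).$$
For large $s_*$, \eqref{eq:wakeODE} gives $0\leq R'(D(\phi))\leq C\ell'(s)$. Next, $\partial_r\phi=-\hat S'\pm\partial_rh$, where $\partial_rh$ is negative and tends to $0$ uniformly. Hence $\pm((\partial_r\phi)^2-\hat S'^2)\geq0$, and by \eqref{eq:S},
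$$\pm\frac{\cN[w_k]}{|D'(\phi)|}\geq\partial_th-|\Delta h|-\frac Cr-Cr^{-\hat\gamma}\ell'(s),$$
where $C$ does not depend on $M$. Now
$$\partial_th=r^{\alpha-\hat\gamma}\ell'(s)+\frac Mr,\qquad\Delta h=r^{\alpha-\hat\gamma}\ell''(s)\hat S'^2+o(1/r),\qquad|\ell''|\leq\frac{\ell'}{s_*}.$$
So $|\Delta h|\leq\frac12\partial_th$ if $s_*$ is large, and the first claim holds for $M>2C$.

We turn to \eqref{eq:match}. Since $s-\tau=\hat S(X)-\hat S(r)$, we have
\begin{equation}\label{eq:phitau}
\phi-\tau=-z\big(1/c_{k-1}+O(t^{-\hat\gamma})\big)\pm h .
\end{equation}
Assume first that $q\geq2$. Then $h\leq C$ and $|\phi-\tau|\leq C\jz$. Where $|\phi-\tau|\leq\tau/2$, we get $|v-\eps|\leq C\eps^q\jz$. Elsewhere,
$$|v-\eps|\leq1\leq C\jz^2\tau^{-2}\leq C\jz^2\eps^{2q-2}\leq C\jz^2\eps^q .$$
We conclude by \eqref{eq:speed}.

Assume next that $q=1$ and $c_k<c_{k-1}$, so that $\tau$ grows linearly. For $z\leq\sqrt t$, both $v$ and $\eps e^{\nu z}$ are exponentially small in $t$. For $z\geq\sqrt t$, the right-hand side of \eqref{eq:match} exceeds $1+e^{\nu z}$.

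Assume finally that $k$ is tight. By \eqref{eq:tau}, both $s$ and $z$ are $O(\ln t)$ in $\Omega_k$, so \eqref{eq:phitau} reads $\phi=\tau-z/c+o(1)$. Recall that $e^{c\nu s}D(s)$ has a positive limit. It follows that $v/(\eps e^{\nu z})$ is bounded in $\Omega_k$ and tends to $1$ locally uniformly in $z$. The left-hand side of \eqref{eq:match} is therefore $o(\eps)e^{\nu z_++c|z|/4}$, and $\eps=O(\rho)$.
\end{proof}

\subsection{The pushed fronts}

We place the $k$-th front on top of this wake by setting
$$u_k:=w_k+\Psi_k(z_k;\eps_k(t))\pm g_k\quad\mbox{for }k\geq2,\qquad u_1:=U_1(z_1)\pm g_1\quad\mbox{if }\beta=0 .$$

\begin{lem}\label{lem:pushed}
Let $k\geq2$ or $\beta=0$. If $s_*$ is large and $\delta$ is small, then $\pm\cN[u_k]\geq0$ in $\Omega_k$, and
\begin{equation}\label{eq:left}
|u_k-U_k(z_k)\mp g_k|\leq\tfrac12g_k+O\big(t^{-\gamma_k}\langle z_k\rangle^m|U_k'(z_k)|\big)\quad\mbox{in }\Omega_k\cap\{z_k\leq0\}.
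\end{equation}
\end{lem}

\begin{proof}
Let $k\geq2$ and $v=p-w$. Since $u_k=\Phi+(\eps e^{\nu z}-v)\pm g$, estimate \eqref{eq:left} follows from \eqref{eq:inner1} and \eqref{eq:match}. Next, for some $\xi$ between $w+\Psi$ and $u_k$,
$$\cN[u_k]=\cN[w]+\eps'\partial_\eps\Psi-\Big(\mu-\frac{(N-1)z}{rX}\Big)\partial_z\Psi-\mathcal R\pm\big(\partial_tg-\Delta g-f'(\xi)g\big).$$
Observe that $\jz^me^{-cz_++c|z|/4}\leq Ce^{-cz/2}$ on $\R$. By \eqref{eq:inner1} and \eqref{eq:speed}, we get $|\eps'\partial_\eps\Psi|\leq C\delta g$, and the terms $\mu(\partial_z\Psi-U')$ and $z\partial_z\Psi/(rX)$ are $o(g)$. By \eqref{eq:inner2}, \eqref{eq:speed} and \eqref{eq:match}, we also get $|\mathcal R|\leq C\delta g$. Indeed, when $q=1$ the last term of \eqref{eq:inner2} contributes $o(g)$, because $\eps=O(\rho)$, $v\leq1$, and $v\to0$ locally uniformly in $z$. Together with \eqref{eq:g} and Lemma~\ref{lem:wake}, this gives
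\begin{equation}\label{eq:key}
\pm\cN[u_k]\geq\frac\rho\delta|U'(z)|+\Big(\frac{c^2}4-f'(\xi)-C\delta\Big)g .
\end{equation}
For $k=1$, \eqref{eq:left} is obvious. The same computation, with $w=\mathcal R=0$ and $\Psi=U$, gives \eqref{eq:key} because $\lambda_1>c_1/2$.

We have $|\xi-U(z)|\leq D(s_*/2)+\delta+o(1)$, the first term being absent if $k=1$. Moreover $f'<c^2/4$ at both $p_{k-1}$ and $p_k$. Hence there is $Z>0$, depending only on the terrace, such that the bracket in \eqref{eq:key} is positive for $|z|\geq Z$ when $s_*$ is large and $\delta$ is small. For $|z|\leq Z$, the first term of \eqref{eq:key} dominates the second one when $\delta$ is small.
\end{proof}

\subsection{A pulled lowest front}

If $\beta>0$, then $f'(0)=c_1^2/4$ and the corrector is of no use ahead of the lowest front. We put a Gaussian tail in the phase instead. Dropping the index $1$, let
$$G(0)=0,\quad G'(z)=\frac\beta{c\,\omega(z)}\int_{-\infty}^z\omega,\qquad J(t):=\frac1t\mp\rho(t).$$
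The function $U'G/t$ is the first correction to the profile in the formal expansion of \cite{EvS}. Take a smooth $\chi\geq0$, equal to $1$ on $\R_-$ and to $0$ on $[1,+\infty)$, and define
$$u_1:=U(\phi)\pm\chi(z)g,\qquad\phi:=z+J(t)G(z).$$

\begin{lem}\label{lem:pulled}
If $\beta>0$, the conclusions of Lemma~\ref{lem:pushed} hold for this function $u_1$.
\end{lem}

\begin{proof}
Let $\Gamma:=-U''/U'$. Then
$$G''+(c-2\Gamma)G'=\frac\beta c,\qquad\Gamma'=\Big(\Gamma-\frac c2\Big)^2+f'(U)-f'(0).$$
By Lemma~\ref{lem:tails}, $\Gamma$ and $\Gamma'$ are bounded, and at $+\infty$ we have $\Gamma-c/2=O(1/z)$ and $\Gamma'=O(1/z^2)$. The positive function $G'$ is bounded on $\R_-$. Since $\Gamma$ is bounded and $z\geq-O(\ln t)$, this implies \eqref{eq:left}. By \eqref{eq:pulled}, $\omega$ is exponentially close at $+\infty$ to a polynomial of degree $\beta-1$. Thus
\begin{equation}\label{eq:G}
G'=\frac zc+O(1),\qquad G=\frac{z^2}{2c}+O(\jz)\qquad\mbox{on }\R_+ .
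\end{equation}

A direct computation gives $\cN[U(\phi)]=U'(\phi)\mathcal Q$, where
\begin{align*}
\mathcal Q&=\partial_t\phi-\Delta\phi+c+\Gamma(\phi)\big((\partial_r\phi)^2-1\big)\\
&=J'G+\Gamma(\phi)J^2G'^2+2\big(\Gamma(\phi)-\Gamma(z)\big)JG'-\frac\beta cJ+(1+JG')\Big(\frac\beta X-\mu+\frac{(N-1)z}{rX}\Big).
\end{align*}
In $\Omega_1$ we have
$$\Gamma(\phi)G'^2=G+O(\jz),\qquad\big(\Gamma(\phi)-\Gamma(z)\big)G'=O(\jz/t),\qquad1\leq1+JG'=O(r/t).$$
For $z\geq0$ these follow from \eqref{eq:G} and $\phi\geq z$, and for $z\leq0$ from the boundedness of $G'$. Since $X=ct+O(\ln t)$, we arrive at
$$\mathcal Q=(J'+J^2)G+\frac\beta c\Big(\frac1t-J\Big)-\mu(1+JG')+O\Big(\frac{|z|+\ln t}{t^2}\Big).$$
Recalling that $\rho$ is a multiple of $t^{-1-\alpha}$, we deduce that
$$\mp\mathcal Q\geq(1-\alpha+o(1))\frac{\rho G}t-\frac\beta c\rho+\frac\rho\delta-O\Big(\frac{|z|+\ln t}{t^2}\Big).$$
For $z\leq0$, the first and last terms are $o(\rho)$. For $z\geq0$, we have $G\geq0$ and, because $\alpha<1/2$,
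$$z/t^2\leq t^{-3/2}(1+z^2/t)=o(\rho)(1+G/t).$$
For small $\delta$ we thus get $\pm\cN[U(\phi)]\geq\frac\rho{2\delta}|U'(\phi)|$ in $\Omega_1$.

As in the previous proof, the contribution of $\pm\chi g$ has the right sign for $z\leq-Z$. On $[-Z,1]$ it is at most $C\rho$ in absolute value, and it is absorbed when $\delta$ is small.
\end{proof}

\subsection{Gluing the fronts together}

We can now prove Proposition~\ref{prop:barrier}. For $1\leq k<K$, we pass from $u_k$ to $u_{k+1}$ in the annulus
$$\Sigma_k:=\{z_k\geq-y_k(t),\ s_k\geq s_*\},\qquad\mbox{where }\ \rho_ke^{c_ky_k/2}=t^{2\alpha-\gamma_k}.$$
Note that $y_k\sim\frac2{c_k}(\pi_k-\gamma_k+2\alpha)\ln t\to+\infty$, whereas $z_k\to-c_ks_*$ on the outer boundary. By \eqref{eq:alpha} we have $\Sigma_k\subset\Omega_k$.

We first check that the next front is far from $\Sigma_k$. In this set,
$$z_{k+1}\geq X_k-X_{k+1}-y_k=(c_k+o(1))\tau_{k+1}-y_k .$$
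If $k+1$ is not tight, this exceeds a positive power of $t$ by \eqref{eq:tau}. If $k+1$ is tight, then $\gamma_{k+1}=\gamma_k$ and $\pi_k\leq\gamma_k+\alpha$, so \eqref{eq:alpha} and \eqref{eq:tau} give $z_{k+1}\geq(\gamma_k/\lambda_{k+1})\ln t$. In both cases $\Sigma_k\subset\Omega_{k+1}$, the annuli are disjoint, and
$$u_{k+1}-w_{k+1}=O\big(e^{-\lambda_{k+1}z_{k+1}}+t^{-\gamma_{k+1}}e^{-c_{k+1}z_{k+1}/2}\big)=O(t^{-\gamma_k})\quad\mbox{in }\Sigma_k .$$
Moreover $-c_ks_k=z_k(1+O(t^{-\gamma_k}))$ by \eqref{eq:S}. Hence \eqref{eq:w} yields
\begin{equation}\label{eq:right}
u_{k+1}=U_k(z_k\mp c_kh)+O(t^{-\gamma_k}\ln t)\quad\mbox{in }\Sigma_k,\qquad\mbox{with }\ \frac{t^{\alpha-\gamma_k}}C\leq h=O(t^{\alpha-\gamma_k}\ln t).
\end{equation}

Let us compare \eqref{eq:right} with \eqref{eq:left}. On the outer boundary of $\Sigma_k$, the variable $z_k$ is bounded and $u_k=U_k(z_k)+O(t^{-\gamma_k})$. There the shift $h$ dominates, so
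$$\pm(u_{k+1}-u_k)>0 .$$
On the inner boundary, the corrector $g_k=t^{2\alpha-\gamma_k}$ dominates, so
$$\pm(u_{k+1}-u_k)<0 .$$

Behind the last front we use a constant: $u_{K+1}:=1$ for the supersolution, and $u_{K+1}:=1-\delta/4$ for the subsolution. The latter is admissible because $f>0$ on the left of $1$. Let
$$\Sigma_K:=\{g_K\leq\delta,\ U_K(z_K)\geq1-\delta/8\}\subset\Omega_K .$$
By \eqref{eq:left}, $u_K\to1-\delta/8$ on the outer boundary of $\Sigma_K$, and $\pm(u_K-1)\geq\delta/2-o(1)$ on its inner boundary. The two strict inequalities above therefore hold for $k=K$ too.

We now define $u^+:=\min\{u_k,u_{k+1}\}$ and $u^-:=\max\{u_k,u_{k+1}\}$ in each $\Sigma_k$. Elsewhere, $u^\pm$ equals $u_1$ beyond $\Sigma_1$, $u_k$ between $\Sigma_k$ and $\Sigma_{k-1}$, and $u_{K+1}$ in the ball enclosed by $\Sigma_K$. By the strict inequalities and Lemmas~\ref{lem:pushed} and~\ref{lem:pulled}, $u^\pm$ is a continuous generalized supersolution (resp.\ subsolution).

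To prove $(i)$, consider the region where $u_k$ is used, with $2\leq k\leq K$. There $z_j\to+\infty$ for $j>k$ and $z_j\to-\infty$ for $j<k-1$, uniformly. So the sum in $(i)$ equals
$$U_k(z_k)-p_{k-1}+U_{k-1}(z_{k-1})+o(1).$$
On the other hand $\Psi_k=U_k(z_k)-p_{k-1}+o(1)$ by \eqref{eq:inner1}, and $g_k\leq\delta$. Finally $w_k=U_{k-1}((1+o(1))z_{k-1})$, which is $U_{k-1}(z_{k-1})+o(1)$. This proves $(i)$ in that region. Where $u_1$ is used, the sum is $U_1(z_1)+o(1)$ and $|u_1-U_1(z_1)|\leq\delta+o(1)$. Where $u_{K+1}$ is used, both quantities lie in $[1-\delta/4,1]$.

For $(ii)$, observe that with the upper signs $u_1>0$, and $u_k\geq U_{k-1}(0)-o(1)>0$ for $2\leq k\leq K$. For $(iii)$, estimate \eqref{eq:left} and $|U_K'|\leq C(1-U_K)$ show that $u^-<1$ in the ball $\{z_K\leq0\}$. Outside this ball, $u^-\leq U_K(0)+2\delta<1$ by $(i)$. Lastly, for large $|x|$ the function $u^-(t_0,\cdot)$ is negative if $\beta=0$, and it has Gaussian decay by \eqref{eq:G} if $\beta>0$. Proposition~\ref{prop:barrier} is proved.

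\section{Concluding the proofs of Theorems~\ref{th:main} and~\ref{th:sharp}}\label{sec:end}

Fix $\theta\in(p_{k-1},p_k)$, and apply Proposition~\ref{prop:barrier} with $\delta<\min\{\theta-p_{k-1},p_k-\theta\}$. By statement $(ii)$, we have $u_0\leq u^+(t_1,\cdot)$ for some $t_1\geq t_0$.

For the lower bound, \eqref{eq:inv} shows that $u(t,\cdot)\geq1/2$ in the unit ball for all large $t$. Since $f(u)\geq-\|f'\|_\infty u$, comparison with the heat equation gives a constant $a_0>0$ such that
$$u(t+C_0,x)\geq a_0e^{-|x|^2/(2C_0)}\quad\mbox{for all large $t$ and all $x$.}$$
By statement $(iii)$, this exceeds $u^-(t_0,x)$ outside a ball which does not depend on $t$. In that ball, we use \eqref{eq:inv} and $\sup u^-(t_0,\cdot)<1$. Hence $u^-(t_0,\cdot)\leq u(t_2,\cdot)$ for some $t_2$, and the comparison principle yields
$$u^-(t-t_2+t_0,x)\leq u(t,x)\leq u^+(t+t_1,x)\quad\mbox{for }t\geq t_2 .$$
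The sum in statement $(i)$ decreases with $|x|$, and equals $U_k(z_k)+o(1)$ when $z_k$ is bounded. It follows that
\begin{equation}\label{eq:final}
T_k^+(|x|)-O(1)\leq t\leq T_k^-(|x|)+O(1)\quad\mbox{for $t$ large and }x\in E_\theta(t).
\end{equation}

If \eqref{eq:H} holds, we may take $\eta=0$ and $T_k^\pm=T_k$. Then \eqref{eq:final} is Theorem~\ref{th:sharp}.

In general we take $\eta>0$. Lemma~\ref{lem:ode} describes $T_k^\pm$ through the constants $e_k^\pm$ obtained by replacing each $b_j$ with $(1\mp\eta_j)b_j$. Now $e_k$ depends only on those $b_j$ for which $j\leq k$ and $c_j=c_k$, and these indices satisfy $n_j\leq n_k$. If $n_k\leq1$, we thus have $e_k^\pm=e_k$, and Theorem~\ref{th:main}~$(i)$ follows from \eqref{eq:Tlog} and \eqref{eq:final}. If $n_k\geq2$, then
$$T_k^\pm(r)=\frac r{c_k}+\Big(\frac{n_k}{n_k-1}e_k^\pm+o(1)\Big)r^{1-1/n_k}.$$
Since $e_k^\pm\to e_k$ as $\eta\to0$, Theorem~\ref{th:main}~$(ii)$ follows as well.

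\appendix

\section{Appendix: proof of Lemma~\ref{lem:tails}}\label{app:tails}

The inequality $c_1^2\geq4f'(0)$ holds because $U_1$ is positive. In case of equality, \eqref{eq:pulled} is the standard behavior at a degenerate node \cite{CL}.

In all other cases $c^2>4f'(p)$, and we claim that $U$ lies on the strong stable manifold of $(p,0)$. That manifold is a smooth curve, so the claim gives \eqref{eq:pushed}. We write decreasing trajectories as graphs $-U'=V(U)$, where
$$V'=c-\frac fV .$$
Let $V$ correspond to the wave and $W_c$ to the strong stable manifold, and suppose that they differ. Then $V'(p)$ is the smaller root of $\lambda^2-c\lambda+f'(p)=0$, so that $W_c>V$ in $(p,p_k)$. On the left of $p_k$ we have $(W_c-V)'=f\,(1/V-1/W_c)>0$, hence $W_c(p_k)>0$. By continuous dependence, $W_{c'}>0$ on $(p,p_k]$ for some $c'<c$ close to $c$.

We now solve the equation with speed $c'$ backward from $p_k$, with a small positive value at $p_k$. The solution stays below $W_{c'}$ by uniqueness, and above $V$ because $c'<c$. Letting its value at $p_k$ decrease to $0$, we obtain a solution $\tilde V\geq V$, with $\tilde V\not\equiv V$, which vanishes at $p$ and $p_k$. It defines a wave with the same limits as $U$, and this contradicts the steepness of $U$. The claim is proved.

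Consider next the behavior of $U=U_k$ at $-\infty$. The linearization at $(p_k,0)$ has one negative eigenvalue and one eigenvalue $\nu_*\geq0$. The trajectory therefore lies on the unstable manifold or on a center manifold, which can be taken of any finite class. So $-U'=Q(p_k-U)$ near $-\infty$, with $Q(0)=0$ and $Q'(0)=\nu_*$, and both ratios in the lemma tend to $\nu_*$. Moreover
$$Q(\eps)\big(c_k+Q'(\eps)\big)=f(p_k-\eps).$$
For $k<K$, this gives \eqref{eq:wakeODE} at the index $k+1$, with $R_{k+1}=c_kQ$ and
$$\kappa_{k+1}=\frac{c_k}{c_k+\nu_*}\,\frac{|f^{(q_{k+1})}(p_k)|}{q_{k+1}!}.$$
If $q_{k+1}\geq2$, then $\nu_*=0$. If $q_{k+1}=1$, then $\kappa_{k+1}=c_k\nu_*$, and $\nu_*=\lambda_{k+1}-c_{k+1}$ when the two speeds coincide. \qed

\section{Appendix: proof of Lemma~\ref{lem:ode}}\label{app:ode}

The case $k=1$ is explicit, and we proceed by induction. The function $\tau(r):=T_k-T_{k-1}$ must solve
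$$\tau'=\frac1{c_k}-\frac1{c_{k-1}}+o(1)+P(D(\tau)),$$
where the term $o(1)$ is a known function of $r$. Take $\tau_0$ such that $P\circ D>0$ on $[\tau_0,+\infty)$. The right-hand side is bounded, and for large $r$ it has a positive lower bound on any given compact subset of $[\tau_0,+\infty)$. A solution starting from $\tau_0$ at a large value of $r$ thus tends to $+\infty$.

For any solution with $\tau\to+\infty$, the function $H_k=P(D(\tau))$ is eventually positive and tends to $0$. By \eqref{eq:wakeODE},
\begin{equation}\label{eq:Hprime}
H_k'=-\zeta\,\tau',\qquad\mbox{where }\ \zeta(r):=P'(D(\tau))R(D(\tau))\sim\kappa b^{1-q}H_k^q .
\end{equation}

\medskip
\textit{Distinct speeds.} Here $\tau\sim(1/c_k-1/c_{k-1})r$. The asymptotics of $D$ give those of $H_k$, and \eqref{eq:Hprime} gives $H_k'=O(1/r)$. If $q=1$, then \eqref{eq:Tlog} is clear. If $q=2$, then $\tau=(1/c_k-1/c_{k-1})r+O(r^{1-\varsigma})$ for some $\varsigma\in(0,1)$, and $1/D(s)=\kappa s+O(\ln s)$ by \eqref{eq:wakeODE}. Hence $H_k=e_k/r+O(r^{-1-\varsigma})$, which yields \eqref{eq:Tlog}.

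\medskip
\textit{Equal speeds.} Here $\tau'=H_k-H_{k-1}$. Let $n=n_k$ and $Y:=r^{1/n}H_k$. By induction $r^{1/n}H_{k-1}\to e_k^*$, so \eqref{eq:Hprime} becomes
$$r(\ln Y)'=\frac1n-(\kappa+o(1))\,r^{1-q/n}\Big(\frac Yb\Big)^{q-1}\big(Y-e_k^*+o(1)\big).$$
Fix a small $\varsigma>0$. By the definition of $e_k$, whether $q=n$ or $q<n$, the following holds for large $r$. The right-hand side has a positive lower bound when $Y\leq e_k-\varsigma$, and a negative upper bound when $Y\geq e_k+\varsigma$. Since $1/r$ is not integrable, $Y\to e_k$.

In particular $\zeta\sim\zeta_0r^{-q/n}$ for some $\zeta_0>0$. If $q=n$, this gives $H_k'=O(1/r)$. If $q<n$, we write
$$\tau''+\zeta\tau'=-H_{k-1}'=O(1/r)$$
and compare $\pm\tau'$ with a large multiple of $r^{q/n-1}$. We get $\tau'=O(r^{q/n-1})$, and again $H_k'=O(1/r)$.

Finally, if $n=1$, then $q=1$ and $n_{k-1}\leq1$. From $D(\tau)\sim e_k/(br)$ we obtain $\tau=\kappa^{-1}\ln r+O(1)$. Since $e_k=e_{k-1}+1/\kappa$ in this case, \eqref{eq:Tlog} passes from $k-1$ to $k$. \qed

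\end{document}
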